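\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}

\title{Stein's inequality in the free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Stein's inequality for the reducible fibres of a polynomial holds in the free associative algebra. If a noncommutative polynomial $f$ is not a polynomial in one of lower degree, then the total order of reducibility of the family $f-\lambda$ is at most $\deg f-1$. This is the sharp quantitative form of Vol\v{c}i\v{c}'s free Bertini theorem, and it holds in every characteristic.
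\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic, $F=k\langle x_1,\dots,x_d\rangle$ is the free associative algebra, and $f\in F$ has degree $\delta\geq1$. A nonconstant polynomial is \emph{irreducible} if it is not a product of two nonconstant ones. We call $f$ \emph{composite} if $f=P(g)$ with $g\in F$ and $P\in k[t]$ of degree at least $2$.

If $f$ is composite then $f-\lambda$ is reducible for all $\lambda\in k$. Otherwise, by a theorem of Vol\v{c}i\v{c}, it is reducible for only finitely many $\lambda$. Our purpose is to say how many factors can appear in all.

For each $\lambda$ choose a factorization of $f-\lambda$ into irreducibles. Let $\ell_\lambda$ be the number of its factors, and let $n_\lambda\leq \ell_\lambda$ be their number when proportional factors are counted only once.

\begin{theorem*}[\ref{main}]
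If $f$ is not composite then
\[
\sum_{\lambda\in k}(n_\lambda-1)\leq\delta-1 .
\]
In particular $f-\lambda$ is reducible for at most $\delta-1$ values of $\lambda$.
\end{theorem*}

Both bounds are attained in every degree. Take distinct scalars $\lambda_1,\dots,\lambda_{\delta-1}$ and
\begin{equation}\label{example}
f=x\,(y-\lambda_1)\cdots(y-\lambda_{\delta-1})+y .
\end{equation}
This polynomial has degree one in $x$, so it is not composite, and $y-\lambda_i$ is a right factor of $f-\lambda_i$.

The main step is a quadratic inequality, Theorem \ref{quad}. If the factors of $f-\lambda$ have degrees $a_{\lambda,1},a_{\lambda,2},\dots$, then
\begin{equation}\label{quadintro}
\sum_\lambda\ \sum_{i<j}a_{\lambda,i}\,a_{\lambda,j}\leq(\delta-1)^2 .
\end{equation}
To obtain it we read the tensor valued partial derivatives of $f$ as difference operators in two variables with generic coefficients. They define a module which plays the role of the Milnor algebra. Its dimension lies between the two sides of \eqref{quadintro}, as we show in \S\ref{milnor} and \S\ref{upper}.

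In \S\ref{stein} we combine \eqref{quadintro} with Kneser's addition theorem, applied to the leading forms of the right factors of the $f-\lambda$. This proves the main theorem. Apart from one explicit family of leading forms, it also proves the same bound with $\ell_\lambda$ in place of $n_\lambda$ (Theorem \ref{mult}).

We begin by recalling what is known.

\subsection{The commutative theory}

For commuting variables, the finiteness of the set of reducible fibres of a non-composite polynomial is the theorem of Bertini and Krull. The sharp bound is due to Stein \cite{St}, for two variables in characteristic $0$. It was extended by Lorenzini \cite{Lo} and Najib \cite{Na}.

\begin{theorem}[Stein's inequality]
Let $f\in k[x_1,\dots,x_d]$ be nonconstant and not composite, and let $n_\lambda$ be the number of distinct irreducible factors of $f-\lambda$. Then $\sum_\lambda(n_\lambda-1)\leq\deg f-1$.
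\end{theorem}

This does not give the statement for $F$. When the variables are made to commute, factors may become constant and $f$ may become composite. For instance $y+(xy-yx)P(y)$ has a reducible fibre at each root of $P$, while its commutative image is $y$. We shall not use the commutative theorem.

\subsection{The free algebra}

\subsubsection{The free Bertini theorem}

\begin{theorem}[Vol\v{c}i\v{c} \cite{V}]\label{bertini}
If $f\in F$ is nonconstant and not composite, then $f-\lambda$ is irreducible for all but finitely many $\lambda\in k$.
\end{theorem}

This is the closest earlier result, and our proof uses it. It leaves open the analogue of Stein's inequality, which to my knowledge has not been proved since.

\subsubsection{Factorization}

We shall give positive integer weights $w=(w_1,\dots,w_d)$ to the variables. We write $\deg_w p$ for the weighted degree of $p\neq0$ and $\bar p$ for its leading $w$-homogeneous form. The following facts belong to Cohn's theory of the weak algorithm \cite[Chapter 2]{C}.

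\begin{theorem}\label{cohn}
\begin{enumerate}
\item Every left ideal of $F$ is a free module.
\item If $Fp\cap Fq\neq0$ then $p=zq+r$ with $\deg_w r<\deg_w q$.
\item The nonzero $w$-homogeneous polynomials, taken up to scalars, form a free monoid.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite[Chapter 3]{C}, the number $\ell_\lambda$ and the similarity classes of the irreducible factors do not depend on the chosen factorization. The number of these classes is at most $n_\lambda$. So the main theorem also holds if ``distinct'' is taken to mean ``not similar''.
\end{remark}

\section{The Milnor module}\label{milnor}

\subsection{Derivatives as difference operators}

Let $K=k(a,c)$ be the field of rational functions in commuting variables $a_{i,r},c_{i,r}$, where $1\leq i\leq d$ and $r\in\mathbb Z$. Let $\A=K[\sigma,\tau]$ be the skew polynomial ring with relations
\[
\sigma\tau=\tau\sigma,\quad \sigma a_{i,r}=a_{i,r+1}\sigma,\quad \sigma c_{i,r}=c_{i,r}\sigma,\quad
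\tau a_{i,r}=a_{i,r}\tau,\quad \tau c_{i,r}=c_{i,r+1}\tau .
\]
It is a left vector space over $K$ with basis $\sigma^i\tau^j$, and we filter it by total degree. Define an antihomomorphism $\alpha:F\to\A$ and a homomorphism $\beta:F\to\A$ by
\[
\alpha(x_i)=a_{i,0}\,\sigma,\qquad \beta(x_i)=c_{i,0}\,\tau .
\]
Embeddings of free algebras in skew polynomial rings are classical, see \cite{C}. The images of $\alpha$ and $\beta$ commute with each other. For words $u,v$ the elements $\alpha(u)\beta(v)$ are distinct monomials, hence linearly independent over $k$. In particular $\alpha$ and $\beta$ preserve degrees.

\begin{definition}
For $p=\sum_z p_z z\in F$, where $z$ runs over words, put
\[
\nabla_i p=\sum_{u,v}p_{ux_iv}\,\alpha(u)\beta(v)\in\A .
\]
The \emph{Milnor module} of $f$ is $\M(f)=\A/\J(f)$, where $\J(f)=\sum_i\A\,\nabla_i f$.
\end{definition}

The $\nabla_if$ have degree at most $\delta-1$ and are not all zero. They do not change when a constant is added to $f$. One checks on words that
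\begin{gather}
\nabla_i(gh)=(\nabla_i g)\,\beta(h)+(\nabla_i h)\,\alpha(g),\label{leibniz}\\
\sum_i\bigl(\alpha(x_i)-\beta(x_i)\bigr)\nabla_i f=\alpha(f)-\beta(f),\label{telescope}
\end{gather}
the second sum being telescopic.

\subsection{The contribution of the reducible fibres}

\begin{proposition}\label{lower}
For finitely many distinct $\lambda$, write $f-\lambda$ as a product of nonconstant polynomials of degrees $a_{\lambda,1},a_{\lambda,2},\dots$. Then
\[
\dim_K\M(f)\geq\sum_\lambda\sum_{i<j}a_{\lambda,i}a_{\lambda,j}.
\]
\end{proposition}

\begin{proof}
Fix $\lambda$. Write $f-\lambda=p_1\cdots p_\ell$, and for $0\leq i\leq \ell$ put
\[
g_i=p_1\cdots p_i,\qquad h_i=p_{i+1}\cdots p_\ell,\qquad d_i=\deg g_i .
\]
By \eqref{leibniz}, $\J(f)$ is contained in the left ideal
\[
I_\lambda=\bigcap_{i=0}^{\ell}\bigl(\A\,\alpha(g_i)+\A\,\beta(h_i)\bigr).
\]

We compute its codimension. If $P_m\in k(a)[\sigma]$ and $Q_m\in k(c)[\tau]$ have degree $m$ for all $m\geq0$, then the products $P_mQ_{m'}=Q_{m'}P_m$ form a $K$-basis of $\A$. We take
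\[
P_m=\sigma^{m-d_i}\alpha(g_i),\qquad Q_m=\tau^{m-\delta+d_j}\beta(h_j),
\]
where $i$ is the largest index with $d_i\leq m$, and $j$ is the least index with $\delta-d_j\leq m$.

Fix $i$. For each $m\geq d_i$ we have $P_m=P'\alpha(g_i)$, with $P'\in k(a)[\sigma]$ of degree $m-d_i$. Hence $\A\alpha(g_i)$ is spanned by the $P_mQ_{m'}$ with $m\geq d_i$. Likewise $\A\beta(h_i)$ is spanned by those with $m'\geq\delta-d_i$. So the codimension of $I_\lambda$ is the number of lattice points in the union of the rectangles $[0,d_i)\times[0,\delta-d_i)$. This number is
\[
\sum_{i\geq 1}(d_i-d_{i-1})(\delta-d_i)=\sum_{i<j}a_{\lambda,i}a_{\lambda,j}.
\]

Finally $\beta(f)-\lambda\in I_\lambda$. Therefore $z\,e(\beta(f))\equiv e(\lambda)z$ modulo $I_\lambda$, for all $z\in\A$ and $e\in k[t]$. Taking Lagrange interpolation polynomials for $e$, we see that $\M(f)\to\bigoplus_\lambda\A/I_\lambda$ is surjective.
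\end{proof}

\section{The quadratic inequality}\label{upper}

In \S\ref{lin} and \S\ref{fin} we assume that $f$ is not composite, and we prove that $\M(f)$ has finite dimension. For this we may suppose that $f(0)=0$.

\subsection{Linearization}\label{lin}

Define linear operators $\partial_i$ on $F$ by $p=p(0)+\sum_ix_i\,\partial_ip$. Let $V$ be the span of the polynomials $\partial_{i_m}\cdots\partial_{i_1}f$ with $m\geq1$. Its elements have degree less than $\delta$. It contains polynomials of each degree $0,\dots,\delta-1$, as one sees by stripping letters from a longest word of $f$. In particular $1\in V$.

For an indeterminate $t$ put
\begin{equation}\label{Ai}
A_i(t)\,p=\partial_ip+t\,p(0)\,\partial_if .
\end{equation}
These operators belong to $\End(V)\otimes k[t]$. The next lemma is a form of the known correspondence between irreducible polynomials and irreducible linear pencils, see \cite{C} and \cite{HKV}. We prove it for the convenience of the reader.

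\begin{lemma}\label{irred}
If $\lambda\neq0$ and $f-\lambda$ is irreducible, then the operators $A_i=A_i(\lambda^{-1})$ generate the unital algebra $\End(V)$.
\end{lemma}

\begin{proof}
By Burnside's theorem it suffices to show that a nonzero invariant subspace $W$ equals $V$. Let $I=FW+F(f-\lambda)$, and let $\mathfrak m$ be the ideal generated by the variables. For $p\in W$ we have
\[
p+\lambda^{-1}p(0)(f-\lambda)=\sum_i x_i\,A_ip\in\mathfrak mI .
\]
So $I/\mathfrak mI$ is spanned by the class of $f-\lambda$. Since $I$ is free, it follows that $I=Fh$ for some $h$. This $h$ is a right factor of $f-\lambda$, and $\deg h<\delta$ because $W\neq0$. Hence $h$ is constant and $I=F$.

Formula \eqref{Ai} defines $A_i$ on the whole of $F$, and
\[
A_i(qp)=(\partial_iq)\,p+q(0)A_ip,\qquad A_i(f-\lambda)=0 .
\]
So each element of $F=FW+F(f-\lambda)$ is carried into $W+F(f-\lambda)$ by all sufficiently long products of the $A_i$. By degrees, $V\cap(W+F(f-\lambda))=W$. Thus all sufficiently long products of the $A_i$ vanish on $V/W$.

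On the other hand $\partial_if=\lambda A_i1$ and $\partial_ip=A_ip-p(0)A_i1$, so that $\sum_iA_iV=V$. Therefore $V/W=0$.
\end{proof}

We shall replace $t$ by a noncentral element of a skew field. For this reason we need to know the algebra generated over $k$, and not only over $k[t]$.

\begin{lemma}\label{order}
The unital $k$-algebra $\Lambda$ generated by the $A_i(t)$ contains $\zeta\End(V)$ for some nonzero $\zeta\in k[t]$.
\end{lemma}

\begin{proof}
By Theorem \ref{bertini}, Lemma \ref{irred} applies to some $\lambda$. Hence $\Lambda$ spans $\End(V)\otimes k(t)$ over $k(t)$. So $\Lambda$ is a prime ring with a polynomial identity, and its centre lies in $k[t]$. Let $Z\subset k(t)$ be the field of fractions of the centre.

By the theorem of Posner and Rowen \cite[Chapter 1]{R}, $Z\Lambda$ is a finite dimensional central simple algebra over $Z$. The surjection $Z\Lambda\otimes_Zk(t)\to\End(V)\otimes k(t)$ is then an isomorphism. It is enough to prove that $Z=k(t)$, for then a common central denominator of a basis of $\End(V)$ serves as $\zeta$.

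Take $M_1,\dots,M_d\in M_N(k)$. The determinant of $1-\sum_iA_i(t)\otimes M_i$ is a reduced norm in $Z\Lambda\otimes M_N(k)$, so it lies in $Z$. The operator $\sum_i\partial_i\otimes M_i$ on $V\otimes k^N$ is nilpotent, and the part of $\sum_iA_i(t)\otimes M_i$ containing $t$ factors through $k^N$. Expanding a geometric series and using $\det(1-XY)=\det(1-YX)$, we get
\[
\det\Bigl(1-\sum_iA_i(t)\otimes M_i\Bigr)=\det\bigl(1_N-t\,f^*(M)\bigr),
\]
where $f^*=\sum(\partial_{i_m}\cdots\partial_{i_1}f)(0)\,x_{i_m}\cdots x_{i_1}$ is $f$ with its words reversed.

For $N>\delta$ the polynomial $f^*$ is not an identity of $M_N(k)$. By Amitsur's theorem that generic matrices generate a division algebra \cite[Chapter 3]{R}, we can choose $M$ with $f^*(M)$ invertible. Thus $Z$ contains polynomials in $t$ of degrees $\delta+1$ and $\delta+2$. The degree $[k(t):Z]$ divides both numbers, so it is $1$.
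\end{proof}

\subsection{Finiteness}\label{fin}

Let $\Delta_0$ and $\Delta$ be the skew fields of fractions of the Ore domains $k(a)[\sigma]$ and $K[\sigma]$. Then $\Delta=\Delta_0(c)$ consists of the rational functions over $\Delta_0$ in the central variables $c_{i,r}$. Each of its elements involves only finitely many of these variables.

The shift of the $c_{i,r}$ is an automorphism $z\mapsto\tau(z)$ of $\Delta$. The corresponding skew polynomial ring is
\[
R=\Delta[\tau]=\Delta\otimes_{K[\sigma]}\A .
\]
The element $\theta=\alpha(f)\in\Delta_0$ is transcendental over $k$, and it commutes with $\tau$ and with all the $c_{i,r}$.

\begin{proposition}\label{simple}
The left $R$-module $N_0=R/R(\beta(f)-\theta)$ is simple.
\end{proposition}

\begin{proof}
The module $N_0$ has the $\Delta$-basis $1,\tau,\dots,\tau^{\delta-1}$. Let $N$ be a nonzero quotient of it, and let $v\in N$ be the class of $1$. We have $v=\theta^{-1}\beta(f)v$ and $f(0)=0$. So the semilinear map $\tau$ is surjective on $N$, and hence bijective.

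Fix a basis $p_1,\dots,p_q$ of $V$. Let $\mathbf A_i$ be the $q\times q$ matrix whose $j$-th row lists the coordinates of $A_i(t)p_j$, with $t$ replaced by $\theta^{-1}$. Put
\[
C_r=\sum_ic_{i,r}\mathbf A_i\in M_q(\Delta),
\]
and let $\omega$ be the column with entries $\beta(p_j)v\in N$. These entries span $N$, because $V$ contains polynomials of every degree below $\delta$. For $p\in V$ we have
\[
\beta(p)v=p(0)v+\sum_ic_{i,0}\tau\,\beta(\partial_ip)v
=\sum_ic_{i,0}\tau\bigl(\beta(\partial_ip)+\theta^{-1}p(0)\beta(\partial_if)\bigr)v .
\]
This says that $\omega=C_0\,\tau\omega$. Consequently
\begin{equation}\label{transfer}
\tau^r\omega=C_rC_{r+1}\cdots C_{r'-1}\,\tau^{r'}\omega\qquad(0\leq r\leq r').
\end{equation}
All of this holds as well for the corresponding column $\omega_0$ of $N_0$.

Suppose that $N_0\to N$ has a nonzero kernel. Then there is a row $z\in\Delta^q$ with $z\omega_0\neq0$ and $z\omega=0$. Write $\omega=Y\mathbf e$, where the column $\mathbf e$ is a basis of $N$ and $Y$ is a matrix over $\Delta$. Choose $m$ so that $z$ and $Y$ involve only variables $c_{i,r}$ with $-m\leq r<m$. For $j\geq0$ put
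\[
z'=zC_0\cdots C_{m-1},\qquad Y_j=C_{m+j}\cdots C_{2m+j-1}\,\tau^{2m+j}(Y)=\tau^j(Y_0).
\]

By \eqref{transfer} we have $z'\tau^m\omega_0=z\omega_0$, so $z'\neq0$. Also $Y_j$ is the matrix of coordinates of $\tau^{m+j}\omega$ in the basis $\tau^{2m+j}\mathbf e$, so $Y_j\neq0$. In this basis the equation $z\omega=0$ reads
\[
z'\,C_m\cdots C_{m+j-1}\,Y_j=0 .
\]
Here $z'$ involves only variables with $r<m$, and $Y_j$ only variables with $r\geq m+j$. We may therefore take coefficients in the variables with $m\leq r<m+j$. This gives $z'\mathbf A_{i_1}\cdots\mathbf A_{i_j}Y_j=0$ for all $i_1,\dots,i_j$.

Now consider the injective endomorphism of $\Delta$ over $\Delta_0$ which fixes the $c_{i,r}$ with $r<m$ and shifts the others by $j$. It fixes $z'$ and the $\mathbf A_i$, and it takes $Y_0$ to $Y_j$. Hence
\[
z'\mathbf A_{i_1}\cdots\mathbf A_{i_j}Y_0=0\qquad\text{for all }j\geq 0\text{ and all }i_1,\dots,i_j .
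\]
By Lemma \ref{order}, transposed, the $k$-span of these products of the $\mathbf A_i$ contains $\zeta(\theta^{-1})E$ for every matrix unit $E$. Thus $\xi\,\zeta(\theta^{-1})\,\eta=0$ for every entry $\xi$ of $z'$ and every entry $\eta$ of $Y_0$. This is impossible in a skew field.
\end{proof}

\begin{corollary}\label{finite}
If $f$ is not composite then $\dim_K\M(f)<\infty$.
\end{corollary}

\begin{proof}
By \eqref{telescope}, $\J(f)$ contains $\beta(f)-\theta$. As a polynomial in $\tau$ this element has degree $\delta$ and leading coefficient in $K^\times$. So $\M(f)$ is finitely generated over $K[\sigma]$.

The module $\Delta\otimes_{K[\sigma]}\M(f)=R/R\J(f)$ is a quotient of $N_0$. It is a proper quotient, since some $\nabla_if$ is nonzero and has degree less than $\delta$ in $\tau$. By Proposition \ref{simple} it is zero. So $\M(f)$ is a finitely generated torsion module over $K[\sigma]$, and such a module has finite dimension.
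\end{proof}

\subsection{A B\'ezout inequality}

B\'ezout's bound survives in the ring $\A$. The proof adapts the persistence argument for Hilbert functions of Gotzmann \cite{G} and Davis \cite{D}.

\begin{lemma}\label{bezout}
Let $\J$ be a left ideal of finite codimension in $\A$, generated by elements of degree at most $D$. Then $\dim_K\A/\J\leq D^2$.
\end{lemma}

\begin{proof}
We may assume that $D\geq1$. Order the monomials by total degree, and then by the exponent of $\tau$. Let $E_n$ be the set of $j$ such that $\sigma^{n-j}\tau^j$ is the leading monomial of an element of $\J$. Put $h_n=n+1-|E_n|$. Then
\[
\dim_K\A/\J=\sum_nh_n,\qquad E_{n+1}\supset E_n\cup(E_n+1).
\]
For $n\geq D$ the set $E_n$ is not empty, so $h_{n+1}\leq h_n$. We claim that this inequality is strict unless $h_n=0$.

Suppose that $h_{n+1}=h_n$ with $n\geq D$. Let $\J_n$ be the space of elements of $\J$ of degree at most $n$. For $j\in E_n$ choose $g_j\in\J_n$ with leading monomial $\sigma^{n-j}\tau^j$. Let $g$ be the one with the largest $j$. Since $E_{n+1}=E_n\cup\{1+\max E_n\}$, we have
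\[
\J_{n+1}=\J_n+\sigma\J_n+K\tau g .
\]
It follows that $\sum_{i\geq 0}\sigma^i\J_n+\A g$ is stable under $\tau$. It is thus a left ideal containing the generators of $\J$, and so it equals $\J$.

Therefore $\J$ is spanned by $\J_{n-1}$, the elements $\sigma^ig_j$, and the elements $\sigma^i\tau^lg$ with $l\geq1$. The elements of the last two kinds have distinct leading monomials, all of degree at least $n$. Hence $|E_{n+m}|=|E_n|+m$, that is $h_{n+m}=h_n$, for all $m\geq0$. As the codimension is finite, $h_n=0$. This proves the claim.

If $|E_D|=1$, then $E_n$ is empty for $n<D$. In that case $\J$ is generated by one element of degree $D$ and has infinite codimension. So $h_D\leq D-1$, and
\[
\sum_nh_n\leq(1+2+\dots+D)+\bigl((D-1)+\dots+1\bigr)=D^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{quad}
Let $f$ be non-composite and let $w$ be positive integer weights. For each $\lambda$, write $f-\lambda$ as a product of nonconstant polynomials of weighted degrees $a_{\lambda,1},a_{\lambda,2},\dots$. Then
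\[
\sum_\lambda\sum_{i<j}a_{\lambda,i}\,a_{\lambda,j}\leq(\deg_wf-1)^2 .
\]
\end{theorem}

\begin{proof}
When all the weights are $1$, combine Proposition \ref{lower}, Corollary \ref{finite} and Lemma \ref{bezout}.

In general replace $x_i$ by a product $x_{i,1}\cdots x_{i,w_i}$ of new variables. This turns weighted degrees into ordinary ones. The new polynomial is not composite, since we recover $f$ from it by setting $x_{i,j}=1$ for $j>1$.
\end{proof}

\begin{remark}
For the ordinary degree, equality holds in Example \eqref{example}. Balanced factorizations are much rarer than the ones in that example: at most three of the $f-\lambda$ can be products of two polynomials of equal degree.
\end{remark}

\section{Stein's inequality}\label{stein}

From now on $f$ is not composite and $\delta\geq2$; for $\delta=1$ there is nothing to prove. Let $S$ be the finite set of those $\lambda$ for which $f-\lambda$ is reducible. We may assume that $S$ is not empty.

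\subsection{Leading forms}

Fix weights $w$.

\begin{definition}
The \emph{content} $\kappa(p)$ of a nonzero $p\in F$ is the formal sum, with multiplicities, of the irreducible $w$-homogeneous factors of $\bar p$, taken up to scalars.
\end{definition}

By Theorem \ref{cohn} the content is a well defined element of a free abelian group $\Gamma$. It determines $\deg_wp$, and $\kappa(pq)=\kappa(p)+\kappa(q)$.

\begin{lemma}\label{lcm}
If $p,q\neq0$ and $Fp+Fq=F$, then $Fp\cap Fq=Fh$ with $\kappa(h)=\kappa(p)+\kappa(q)$.
\end{lemma}

\begin{proof}
Put $(q:p)=\{z\mid zp\in Fq\}$, so that $Fp\cap Fq=(q:p)\,p$. We prove by induction on $\deg_wq$ that $(q:p)=Fq'$ with $\kappa(q')=\kappa(q)$. This is clear if $p$ or $q$ is constant.

Otherwise write $up+vq=1$. Then $(1-pu)p=pvq$ is a nonzero element of $Fp\cap Fq$. So $p=zq+r$ with $\deg_wr<\deg_wq$. We have $Fr+Fq=F$, hence $r\neq0$, and also $(q:p)=(q:r)$.

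By induction $(r:q)=Fr'$ with $\kappa(r')=\kappa(r)$. Thus $(q:r)\,r=Fr\cap Fq=Fr'q$. Writing $r'q=q'r$, we get $(q:r)=Fq'$ and $\kappa(q')=\kappa(q)$.
\end{proof}

We shall use Kneser's theorem \cite{K} in the following form. Let $C_1,\dots,C_r$ be finite nonempty subsets of an abelian group, and let $H$ be the stabilizer of $\Sigma=C_1+\dots+C_r$. Then
\begin{equation}\label{kneser}
|\Sigma|-|H|\geq\sum_i\bigl(|C_i+H|-|H|\bigr).
\end{equation}

Our group is $G=\Gamma/\mathbb Z\kappa(f)$. Suppose that $\bar f$ has $L$ irreducible factors. The contents of its right factors give a subset $\Pi\subset G$ with $L$ elements.

For $\lambda\in S$, let $C_\lambda\subset G$ consist of the contents of the products of the last $i$ factors of $f-\lambda$, for $0\leq i<\ell_\lambda$. These products have distinct weighted degrees, all less than $\deg_wf$. So $|C_\lambda|=\ell_\lambda$. Put $\Sigma=\sum_{\lambda\in S}C_\lambda$, let $H$ be its stabilizer, and let $\nu=|H|$.

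The torsion subgroup of $G$ is cyclic. Hence $\kappa(f)$ is divisible by $\nu$ in $\Gamma$, and $H$ is generated by the class of $\kappa(f)/\nu$.

\begin{proposition}\label{sumset}
We have $\Sigma\subset\Pi$ and
\[
\sum_\lambda(\ell_\lambda-1)\leq
\begin{cases}|\Sigma|-1&\text{if }\nu=1,\\ |\Sigma|+\nu-1&\text{if }\nu>1.\end{cases}
\]
\end{proposition}

\begin{proof}
Choose a right factor $h_\lambda$ of $f-\lambda$ for each $\lambda\in S$. For $S'\subset S$, the left ideal $\bigcap_{\lambda\in S'}Fh_\lambda$ contains $\prod_{\lambda\in S'}(f-\lambda)$. So its sum with $Fh_\mu$ is $F$ for every $\mu\in S\setminus S'$. By Lemma \ref{lcm},
\[
\bigcap_{\lambda\in S}Fh_\lambda=Fh,\qquad\kappa(h)=\sum_\lambda\kappa(h_\lambda).
\]
Now $h$ is a right factor of $\prod_{\lambda\in S}(f-\lambda)$, so $\bar h$ is a right factor of a power of $\bar f$. Hence the class of $\kappa(h)$ lies in $\Pi$. This proves that $\Sigma\subset\Pi$.

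Put $o_\lambda=|C_\lambda\cap H|-1$. Since $0\in C_\lambda$, we have $o_\lambda\geq0$ and
\[
\ell_\lambda-1\leq|C_\lambda+H|-\nu+o_\lambda .
\]
By \eqref{kneser},
\begin{equation}\label{os}
\sum_\lambda(\ell_\lambda-1)\leq|\Sigma|-\nu+\sum_\lambda o_\lambda .
\end{equation}
If $\nu=1$ then all the $o_\lambda$ vanish, and we are done.

In general the elements of $C_\lambda\cap H$ cut $f-\lambda$ into $o_\lambda+1$ factors. Their weighted degrees are $k_i\deg_wf/\nu$, where the $k_i$ are positive integers with sum $\nu$. Since $\nu-k_i\geq o_\lambda$, we have
\[
\sum_{i<j}k_ik_j=\frac12\sum_ik_i(\nu-k_i)\geq\frac{\nu\,o_\lambda}2 .
\]
Theorem \ref{quad} now gives $\sum_\lambda\nu o_\lambda/2<\nu^2$, that is $\sum_\lambda o_\lambda\leq2\nu-1$. Substitute this in \eqref{os}.
\end{proof}

\subsubsection{Split polynomials}

\begin{definition}
We call $f$ \emph{split} if $\bar f$ is a product of linear forms for every choice of weights and after every invertible linear change of the variables.
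\end{definition}

\begin{corollary}\label{nonsplit}
If $f$ is not split then $\sum_\lambda(\ell_\lambda-1)\leq\delta-1$.
\end{corollary}

\begin{proof}
Choose variables and weights for which $\bar f$ has an irreducible factor of ordinary degree at least $2$. This factor occurs at least $\nu$ times. Hence $|\Sigma|+\nu\leq L+\nu\leq\deg\bar f\leq\delta$.
\end{proof}

From here on $\bar p$ is the leading form for the ordinary degree, and $p^{\rm ab}$ is the image of $p$ in $k[x_1,\dots,x_d]$.

\begin{lemma}\label{split}
Let $f$ be split. Let $p$ be either $f$ or an irreducible factor of degree at least $2$ of some $f-\lambda$. Then $\bar p$ is a product of linear forms which are not all proportional. In particular $\deg p^{\rm ab}=\deg p$, and $p^{\rm ab}$ is not a polynomial in one linear form.
\end{lemma}

\begin{proof}
The form $\bar p$ is a factor of $\bar f$, so it is a product of linear forms. Let $y$ be any nonzero linear form, and change variables so that $y=x_1$. Let $\deg'$ be the degree in $x_2,\dots,x_d$. We claim that $\deg'f=\deg'\bar f$.

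Give weight $1$ to $y$ and weight $1+\varepsilon$ to the other variables. A word $u$ then has weight $\deg u+\varepsilon\deg'u$. Suppose that $\deg'f>\deg'\bar f$. Then the heaviest words of $f$ have different values of $\deg'$ for small and for large $\varepsilon>0$. So for some rational $\varepsilon>0$ the leading form is not homogeneous for $\deg'$. But a product of linear forms which are homogeneous for these weights is homogeneous for $\deg'$. After clearing the denominator of $\varepsilon$, this contradicts the assumption that $f$ is split. The claim follows.

The function $\deg'$ is additive on products, and $\deg'q\geq\deg'\bar q$ for all $q\neq 0$. So the claim gives $\deg'p=\deg'\bar p$. Moreover $p\notin k[y]$, because an element of $k[y]$ of degree at least $2$ is both reducible and composite. Thus $\deg'\bar p\geq1$, and $\bar p$ is not a multiple of a power of $y$.
\end{proof}

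\begin{theorem}\label{mult}
Let $f$ be non-composite. Then $\sum_\lambda(\ell_\lambda-1)\leq\delta-1$, except possibly when $\bar f=g^\nu$ with $\nu\geq2$ and $g$ a product of linear forms which are not all proportional. In all cases $\sum_\lambda(\ell_\lambda-1)\leq\frac32\delta-1$.
\end{theorem}

\begin{proof}
By Corollary \ref{nonsplit} we may assume that $f$ is split. Apply Proposition \ref{sumset} with all weights $1$, so that $L=\delta$. By Lemma \ref{split}, $\bar f$ has two non-proportional linear factors, and each occurs at least $\nu$ times. So $\nu\leq\delta/2$, which gives the second bound.

Both $|\Sigma|$ and $\delta$ are multiples of $\nu$. Hence the first bound holds unless $\nu\geq2$ and $\Sigma=\Pi$. In that case $\Pi$ is stable under translation by $\kappa(f)/\nu$. This means that any $\delta/\nu$ consecutive factors of $\bar f$ have content $\kappa(f)/\nu$. So the sequence of factors has period $\delta/\nu$, and $\bar f$ is a $\nu$-th power.
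\end{proof}

\subsection{The main theorem}

For split polynomials we count the factors directly, by means of Theorem \ref{quad}.

\subsubsection{The defect of a fibre}

Fix $\lambda\in S$ and attach the following numbers to the chosen factorization of $f-\lambda$:
\begin{itemize}
\item $s$ is the number of factors of degree one, proportional ones being counted once;
\item $m$ is the number of factors of degree at least $2$, with multiplicity;
\item $e=m-1$, $u=s+e$ and $b=\delta-u-1$;
\item if $m\geq1$, then $\gamma+1$ is the least degree of these $m$ factors, so that $\gamma\geq1$.
\end{itemize}
We add the index $\lambda$ when needed. Clearly $n_\lambda-1\leq u_\lambda$.

Divide the factors into $u+1$ blocks. Proportional factors of degree one go into the same block, and each other factor is a block by itself. Let $1+b_I$ be the total degree of the block $I$, so that $\sum_Ib_I=b$. The degrees $a_i$ of the factors satisfy
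\[
\sum_{i<j}a_ia_j\geq\sum_{I<J}(1+b_I)(1+b_J)=u(\delta-1)-D,\qquad D:=\binom u2-\sum_{I<J}b_Ib_J .
\]
We call $D$ the \emph{defect} of the fibre. By Theorem \ref{quad},
\begin{equation}\label{goal}
(\delta-1)\sum_{\lambda\in S}u_\lambda\leq(\delta-1)^2+\sum_{\lambda\in S}D_\lambda .
\end{equation}

\begin{lemma}\label{defect}
We always have $2D\leq s(\delta-2)$. Moreover
\begin{align}
2D&\leq s(\delta-2-\gamma)-se(\gamma-1)&&\text{if }m\geq1,\label{D1}\\
2D&\leq s(s+2e-1)-\gamma(\delta-2-s)&&\text{if }m\geq2.\label{D2}
\end{align}
\end{lemma}

\begin{proof}
If $m=0$ then $2D\leq(s-1)(s-2)\leq s(\delta-2)$.

Let $m\geq1$. Then $b\geq(e+1)\gamma$, and $b-b_I\geq e\gamma$ for every block $I$. So $2\sum_{I<J}b_Ib_J=\sum_Ib_I(b-b_I)\geq be\gamma$, and
\begin{equation}\label{D0}
2D\leq s(s+2e-1)-\bigl(be\gamma-e(e-1)\bigr).
\end{equation}
The bracket in \eqref{D0} is nonnegative. Also $\delta\geq s+(e+1)(\gamma+1)$, which can be written
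\[
s+2e-1\leq\delta-2-\gamma-e(\gamma-1).
\]
This proves \eqref{D1}, and with it the first assertion.

If $e\geq1$ then, since $b\geq e+1$,
\[
be\gamma-e(e-1)-\gamma(b+e-1)=(e-1)\bigl(\gamma(b-1)-e\bigr)\geq0 .
\]
As $b+e-1=\delta-2-s$, Formula \eqref{D2} follows from \eqref{D0}.
\end{proof}

\subsubsection{End of the proof}

\begin{theorem}\label{main}
If $f\in F$ has degree $\delta\geq1$ and is not composite, then
\[
\sum_{\lambda\in k}(n_\lambda-1)\leq\delta-1 .
\]
\end{theorem}

\begin{proof}
We may assume that $|S|\geq2$ and, by Corollary \ref{nonsplit}, that $f$ is split. We prove that $\sum_\lambda u_\lambda\leq\delta-1$. By \eqref{goal} this holds as soon as $\sum_\lambda D_\lambda<\delta-1$.

Put $s_*=\sum_\lambda s_\lambda$. If $s_*=0$ then all $D_\lambda\leq0$ by Lemma \ref{defect}, so assume that $s_*>0$.

Each factor of degree one of $f-\lambda$ defines an affine hyperplane in $k^d$ on which $f^{\rm ab}=\lambda$. We say that this hyperplane belongs to $\lambda$. There are $s_*$ such hyperplanes, and two of them which belong to different values are disjoint, hence parallel. If $p$ is a factor of $f-\lambda$, then $p^{\rm ab}$ has no zero on a hyperplane belonging to another value. So $p^{\rm ab}$ is constant on that hyperplane.

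\smallskip
\emph{Case 1: the hyperplanes are not all parallel.} Then they all belong to one value $\lambda_1$, and any two of them either meet or both meet a third one. Take $\lambda_2\neq\lambda_1$ in $S$. We abbreviate the indices $\lambda_1,\lambda_2$ to $1,2$. We have $s_2=0$ and $m_2\geq2$.

If $p$ is an irreducible factor of $f-\lambda_2$, then $p^{\rm ab}$ takes one and the same value on all the hyperplanes. It is nonconstant by Lemma \ref{split}, so its degree is at least $s_*$. Thus $\gamma_2\geq s_*-1$. Apply \eqref{D2} to $\lambda_2$, and the first bound of Lemma \ref{defect} to the other values. We get
\[
2\sum_\lambda D_\lambda\leq(s_*-\gamma_2)(\delta-2)\leq\delta-2,
\]
as required.

\smallskip
\emph{Case 2: the hyperplanes are all parallel.} Change variables so that they have the form $x_1=\text{constant}$. By Lemma \ref{split} applied to $f$, we have $m_\lambda\geq1$ for all $\lambda$.

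Let $p$ be an irreducible factor of $f-\lambda$ of degree at least $2$. By Lemma \ref{split}, some nonconstant monomial in $x_2,\dots,x_d$ has a nonzero coefficient in $p^{\rm ab}$. This coefficient is a polynomial in $x_1$, and it vanishes on the $s_*-s_\lambda$ hyperplanes belonging to the other values. Hence
\begin{equation}\label{gamma}
\gamma_\lambda\geq s_*-s_\lambda .
\end{equation}

Suppose first that $m_\lambda=1$ for all $\lambda\in S$ except possibly $\lambda_1$. Then $\sum_\lambda u_\lambda=s_*+m_1-1$. By \eqref{gamma},
\[
\delta\geq s_1+m_1(1+s_*-s_1)\geq s_*+m_1 ,
\]
and the theorem follows.

Otherwise choose distinct $\lambda_1,\lambda_2$ with $m_1,m_2\geq2$ and $s_1\geq s_2$. By \eqref{gamma} we have $\gamma_\lambda\geq s_2$ for all $\lambda\neq\lambda_2$. In particular $s_1e_1(\gamma_1-1)\geq s_2(s_2-1)$. Sum \eqref{D1} over $\lambda\neq\lambda_2$, and use $s_*-s_2\leq\gamma_2$ and $\delta-2-s_2\geq0$. This gives
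\[
2\sum_{\lambda\neq\lambda_2}D_\lambda\leq\gamma_2(\delta-2-s_2)-s_2(s_2-1).
\]
Adding \eqref{D2} for $\lambda_2$, we obtain $\sum_\lambda D_\lambda\leq s_2e_2$. Finally $s_2\leq s_1\leq\gamma_2$ by \eqref{gamma}, so
\[
\sum_\lambda D_\lambda\leq\gamma_2e_2<b_2\leq\delta-1 .\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Two comments.}\quad 1) The theorem makes the free Bertini theorem a finite test. Given any $\delta$ distinct scalars $\lambda$, the polynomial $f$ is composite if and only if all the $f-\lambda$ are reducible. By Example \eqref{example}, $\delta-1$ scalars do not suffice.

2) Stein's inequality concerns distinct factors, and in that form Theorem \ref{main} has no exceptions. I do not know whether the exception in Theorem \ref{mult}, where repeated factors are counted, is really needed.

\end{document}
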